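\documentclass[oneside,10pt]{amsart}

\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hoh}{\mathrm{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\EEnd}{\mathcal{E}\!\mathit{nd}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
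\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}

\title{Azumaya algebras without involution, by way of a conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auel, First and Williams used homotopy theory to find an Azumaya algebra of degree $4$ and period $2$ whose Brauer class contains algebras with involution of the first kind only in degrees divisible by $8$. We give a short algebraic proof of their theorem. The example is the symbol algebra $(a,b)_4$ over an explicit nonsingular affine complex threefold, and the obstruction comes from the Riemann--Roch formula on a conic. The same proof works in every degree $2^n\geq 4$, confirming a conjecture of those authors.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Albert \cite[Ch.~X]{Albert}, every central simple algebra of period at most $2$ carries an involution of the first kind. For an Azumaya algebra $A$ over a commutative ring, the statement remains true provided one may replace $A$ by a Brauer equivalent algebra $B$. This is due to Saltman \cite[Thm.~3.1]{Saltman}, and the construction of Knus, Parimala and Srinivas \cite[Thm.~4.1]{KPS} achieves $\deg B=2\deg A$. Auel, First and Williams \cite[Thm.~1 and \S3]{AFW} proved that the factor $2$ is needed.

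\begin{theoremintro}[Auel, First, Williams]\label{TH:main}
There are a nonsingular irreducible affine complex variety $\Spec R$ and an Azumaya $R$-algebra $A$ of degree $4$ and period $2$ with the following property: if $B\in[A]$ has an involution of the first kind, then
\[
8\mid\deg B.
\]
\end{theoremintro}

Their variety approximates the classifying space of $\mathrm{SL}_4/\mu_2$. The obstruction is found by computing a differential in a Serre spectral sequence, applying a Steenrod square, and comparing with the cohomology of the orthogonal and symplectic classifying spaces. We know of no other proof in the literature. The counterpart for involutions of the second kind, due to First and Williams \cite{FW}, is also proved topologically.

\medskip

We show that one may take
\begin{equation}\label{EQ:example}
\begin{aligned}
\Spec R&=\bigl\{(a,b,[x:y:z])\in(\CC^\times)^2\times\PP^2 \;:\; ax^2+by^2=z^2,\ \ x^4\neq ay^4\bigr\},\\
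A&=R\langle u,v\rangle/(u^4-a,\ v^4-b,\ vu-iuv).
\end{aligned}
\end{equation}
Over $\CC(a,b)$, these relations define a division algebra of period $4$, and the period drops to $2$ on the conic $ax^2+by^2=z^2$. An algebra with involution $B\in[A]$ gives rise to two vector bundles on this conic. Their degrees satisfy three congruences, which together say that $8$ divides an odd multiple of $\deg B$. Beyond the Riemann--Roch formula in genus $0$, we need only the textbook facts listed in Section~\ref{sec:prelim}.

Neither the type nor the order of the involution enters the argument, and the number $4$ plays no special role. We therefore also obtain the following, which contains conjecture~(a) from the introduction of \cite{AFW}.

\begin{theoremintro}\label{TH:general}
For each $n\geq2$, some nonsingular irreducible affine complex variety of dimension $2n-1$ carries an Azumaya algebra $A$ of degree $2^n$ and period $2$ such that $2^{n+1}\mid\deg B$ whenever $B\in[A]$ and $B\cong B^\op$.
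\end{theoremintro}

Several ingredients come from earlier work. Encoding an involution by the module in which a bilinear form takes its values, our module $N$ below, goes back to Saltman \cite[Thm.~4.2]{Saltman}. First developed this idea for general anti-automorphisms and used it to construct non-split Azumaya algebras of period $2$ without involution over Dedekind domains \cite[\S\S3,~11]{First}. As he points out, his examples do not show that the factor $2$ is needed. Lowering the period of an algebra on a Severi--Brauer variety while keeping its index is a known device; see Schofield and Van den Bergh \cite{SVdB}. The divisibility of Euler characteristics in Lemma~\ref{LM:extension} is familiar from index reduction; see Krashen and Lieblich \cite{KL}. Finally, Merkurjev and Tignol \cite[\S2]{MT} study vector bundles on a conic with an action of a central simple algebra, and apply their degrees to hermitian forms when that algebra has an involution. Our contribution is the example, in which the constant algebra has no involution, and the degree count of Proposition~\ref{PR:obstruction}.

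\medskip

Section~\ref{sec:prelim} fixes notation and states the standard results that we use. Section~\ref{sec:conic} establishes the obstruction on a conic with one closed point removed. Section~\ref{sec:examples} deduces the two theorems and explains why no nonsingular complex example has dimension less than $3$.

\section{Preliminaries}\label{sec:prelim}

Modules are left modules, and Brauer groups are written additively.

\subsection{Azumaya algebras}

Let $R$ be a commutative domain. An Azumaya $R$-algebra $B$ has rank $(\deg B)^2$, and its period is the order of its class $[B]\in\Br(R)$. The notation $B\cong B^\op$ always refers to an isomorphism of $R$-algebras; an involution of the first kind is such an isomorphism. We use the following facts, for which see \cite{AG} or \cite{Knus}.
\begin{enumerate}
\item[(A1)] If $[B]=0$, then $B\cong\End_R(V)$ for a finitely generated projective $R$-module $V$.
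\item[(A2)] (Morita.) Let $Q$ be a nonzero finitely generated projective $R$-module. For every $\End_R(Q)$-module $M$, evaluation is an isomorphism $Q\otimes_R\Hom_{\End_R(Q)}(Q,M)\to M$.
\item[(A3)] If $R$ is regular with fraction field $K$, then $\Br(R)\to\Br(K)$ is injective \cite[Thm.~7.2]{AG}.
\end{enumerate}
For a central simple algebra $E$ over a field $F$, we also use two consequences of Wedderburn's theorems.
\begin{enumerate}
\item[(W1)] The $F$-dimension of a finite-dimensional $E$-module is divisible by $\deg E\cdot\ind E$, which is the dimension of the simple $E$-module.
\item[(W2)] If $E$ is a subalgebra of an $F$-algebra $\Lambda$, with centralizer $\Lambda'$, then multiplication is an isomorphism $\Lambda'\otimes_FE\to\Lambda$.
\end{enumerate}

\subsection{Symbol algebras}\label{subsec:symbols}

Let $a,b$ be units of a commutative $\CC$-algebra, and put $\zeta=e^{2\pi i/m}$. The symbol algebra $(a,b)_m$ has generators $u,v$ and relations $u^m=a$, $v^m=b$, $vu=\zeta uv$. It is Azumaya of degree $m$. Over a field,
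\[
2[(a,b)_4]=[(a,b)_2],
\]
and the quaternion algebra $(a,b)_2$ is split exactly when the conic $ax^2+by^2=z^2$ has a rational point; see \cite[\S\S11,~14]{Draxl}.

\begin{example}\label{EX:division}
Let $a,b$ be indeterminates. The algebra $(a,b)_m$ over $\CC(a,b)$ is a central localization of the skew polynomial ring $\CC\langle u,v\rangle/(vu-\zeta uv)$. That ring has no zero divisors, as one sees from leading terms. Being finite-dimensional, $(a,b)_m$ is therefore a division algebra. The same reasoning applies to a tensor product of symbol algebras whose entries are independent indeterminates.
\end{example}

\section{Vector Bundles on a Conic}\label{sec:conic}

Throughout this section, $C$ is a smooth projective conic over a field $F$, and $P$ is a closed point of $C$ of degree $\deg P=[F(P):F]$. We write
\[
U=C\setminus\{P\}=\Spec S.
\]
To extend a finitely generated projective $S$-module $M$ to a vector bundle on $C$ is to choose an $\calO_{C,P}$-lattice in $M\otimes_SF(C)$.

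We denote the degree of a vector bundle $\calM$ on $C$ by $c(\calM)$, to distinguish it from the degree of an algebra. Recall that $c(\calM\otimes\calM')=c(\calM)\rk\calM'+c(\calM')\rk\calM$ and $c(\EEnd(\calM))=0$. Since $C$ has genus $0$, the Riemann--Roch formula reads
\begin{equation}\label{EQ:RR}
\dim_F\Hoh^0(C,\calM)-\dim_F\Hoh^1(C,\calM)=c(\calM)+\rk\calM.
\end{equation}

\subsection{Extending modules across $P$}

\begin{lemma}\label{LM:extension}
Let $E$ be a central simple $F$-algebra, and let $M$ be an $E\otimes_FS$-module that is finitely generated and projective over $S$. Then $M$ extends, together with its $E$-action, to a vector bundle $\calM$ on $C$, and
\[
c(\calM)\equiv-\rk\calM\pmod{\deg E\cdot\ind E}.
\]
\end{lemma}

\begin{proof}
For the lattice at $P$, take the $E\otimes_F\calO_{C,P}$-module generated by any basis of $M\otimes_SF(C)$. Both cohomology groups in \eqref{EQ:RR} are then $E$-modules, so (W1) gives the congruence.
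\end{proof}

\begin{lemma}\label{LM:comparison}
Let $\calA$ be an Azumaya algebra over $C$, and let $\calM,\calM'$ be $\calA$-modules that are vector bundles on $C$. If they are isomorphic as $\calA$-modules over $U$, then
\[
c(\calM)\equiv c(\calM')\pmod{\deg\calA\cdot\deg P}.
\]
\end{lemma}

\begin{proof}
Once identified over $U$, the two bundles are given by $\calA_P$-stable lattices $L,L'$ in the same vector space. By comparing each with $L\cap L'$, we reduce to the case $L'\subseteq L$. Then $c(\calM)-c(\calM')=\dim_F L/L'$. Filter $L/L'$ by the powers of the maximal ideal $\mathfrak m\subset\calO_{C,P}$. Each successive quotient is a module over the central simple $F(P)$-algebra $\calA_P/\mathfrak m\calA_P$, so its $F(P)$-dimension is divisible by $\deg\calA$, by (W1).
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{PR:obstruction}
Let $D$ be a central division $F$-algebra whose degree $d$ is a power of $2$. Assume that
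\[
\ind(D\otimes_FD)=2\qquad\text{and}\qquad\deg P=2d.
\]
If $B$ is an Azumaya $S$-algebra with $[B]=[D\otimes_FS]$ and $B\cong B^\op$, then $2d\mid\deg B$.
\end{proposition}

\begin{proof}
Put $r=\deg B$. The isomorphism $B\cong B^\op$ gives
\[
B\otimes_SB\cong B\otimes_SB^\op\cong\End_S(B),
\]
with the first factor acting on $B$ by left multiplication. In particular $[B\otimes_FD]=2[B]=0$, so by (A1) we have $B\otimes_FD\cong\End_S(V)$ for a projective $S$-module $V$ of rank $rd$.

The algebras $B\otimes_SB\cong\End_S(B)$ and $D\otimes_FD$ act on $V\otimes_SV$, and the actions commute. Hence $D\otimes_FD$ acts on $N=\Hom_{B\otimes_SB}(B,V\otimes_SV)$, and (A2) gives an isomorphism
\begin{equation}\label{EQ:key}
V\otimes_SV\cong B\otimes_SN
\end{equation}
respecting both actions. Locally on $U$, the right side is a sum of $r^2$ copies of $N$, so $N$ is projective of rank $d^2$ over $S$.

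Use Lemma~\ref{LM:extension} to extend $V$, with its $D$-action, to a bundle $\calV$, and to extend $N$, with its $D\otimes_FD$-action, to a bundle $\calN$. Since $\ind D=d$ and $\ind(D\otimes_FD)=2$, the lemma gives
\begin{align}
c(\calV)&\equiv-rd\pmod{d^2},\label{EQ:V}\\
c(\calN)&\equiv-d^2\pmod{2d^2}.\label{EQ:N}
\end{align}
To extend $B$, let $\calB$ be the centralizer of $D$ in $\EEnd(\calV)$. It restricts to $B$ over $U$, and $\calB\otimes_FD\cong\EEnd(\calV)$ by (W2). Thus $\calB$ is a vector bundle of rank $r^2$ with $c(\calB)=0$, and
\[
\calA:=\calB\otimes_FD\otimes_FD\cong\EEnd(\calV)\otimes_FD
\]
is an Azumaya algebra of degree $rd^2$ over $C$.

Both $\calV\otimes\calV$ and $\calB\otimes\calN$ are $\calA$-modules, with $\calB$ acting on the first factor of each. By \eqref{EQ:key}, they are isomorphic over $U$. Lemma~\ref{LM:comparison} therefore yields
\begin{equation}\label{EQ:compare}
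2rd\cdot c(\calV)\equiv r^2\cdot c(\calN)\pmod{rd^2\cdot2d}.
\end{equation}
By \eqref{EQ:N}, we have $c(\calN)=\ell d^2$ with $\ell$ odd. Dividing \eqref{EQ:compare} by $r$ and substituting \eqref{EQ:V}, we find
\[
-2rd^2\equiv r\ell d^2\pmod{2d^3},
\]
that is, $2d\mid r(\ell+2)$. As $\ell+2$ is odd and $2d$ is a power of $2$, we conclude that $2d\mid r$.
\end{proof}

\section{The Examples}\label{sec:examples}

It remains to check the hypotheses of Proposition~\ref{PR:obstruction}. We obtain Theorem~\ref{TH:main} in the following sharper form.

\begin{theorem}\label{TH:explicit}
The formulas \eqref{EQ:example} define a nonsingular irreducible affine threefold $\Spec R$ and an Azumaya $R$-algebra $A$ of degree $4$ and period $2$. Every $B\in[A]$ with $B\cong B^\op$ satisfies $8\mid\deg B$.
\end{theorem}

\begin{proof}
Let $T=\CC[a^{\pm1},b^{\pm1}]$ and $F=\CC(a,b)$. The equation $ax^2+by^2=z^2$ defines a family of smooth conics in $\PP^2_T$, whose total space is a nonsingular irreducible threefold. Removing the hypersurface $x^4=ay^4$ leaves a nonempty affine open subset, and this is $\Spec R$. The algebra $A$ is $(a,b)_4$ over $R$, so it is Azumaya of degree $4$.

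Let $C$ be the generic fiber of the family, a conic over $F$, and let $P\subset C$ be the subscheme $x^4=ay^4$. The coordinate $y$ does not vanish on $P$. Setting $y=1$, we find that $P$ is the spectrum of
\[
F[x,z]/(x^4-a,\ z^2-ax^2-b).
\]
This $F$-algebra has dimension $8$. Eliminating $a$ and $b$ shows that it is a localization of $\CC[x,z]$, hence a domain, hence a field. So $P$ is a closed point of degree $8$, and $C\setminus\{P\}=\Spec S$ with $S=R\otimes_TF$.

Let $D=(a,b)_4$ over $F$, so that $A\otimes_RS=D\otimes_FS$. By Example~\ref{EX:division}, both $D$ and $(a,b)_2$ are division algebras. Since $2[D]=[(a,b)_2]$, we have $\ind(D\otimes_FD)=2$. Now if $B\in[A]$ and $B\cong B^\op$, then Proposition~\ref{PR:obstruction} applies to $B\otimes_RS$ with $d=4$, and gives $8\mid\deg B$.

Finally, the fraction field of $R$ is $F(C)$, which splits $(a,b)_2$. Thus $2[A]=0$ by (A3). If $[A]$ were zero, the previous paragraph would apply to $B=R$, which has degree $1$. Hence $\per A=2$.
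\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:general}]
Put $d=2^n$. Adjoin to $T$ further invertible indeterminates $a_j,b_j$ for $1\leq j\leq n-2$, and let $F$ be the new fraction field. Define $R$ as before, but remove the hypersurface $x^d=ay^d$. Let $A$ and $D$ be the algebra
\[
(a,b)_4\otimes(a_1,b_1)_2\otimes\dots\otimes(a_{n-2},b_{n-2})_2,
\]
formed over $R$ and over $F$ respectively. Then $\dim R=2n-1$, and $P$ is a closed point of degree $2d$ by the same elimination. By Example~\ref{EX:division}, $D$ is a division algebra of degree $d$, and the class $2[D]=[(a,b)_2]$ still has index $2$. Proposition~\ref{PR:obstruction} gives $2d\mid\deg B$ for every $B\in[A]$ with $B\cong B^\op$. The last paragraph of the preceding proof again shows that $\per A=2$.
\end{proof}

We close with two comparisons with \cite{AFW}. Neither is used above.

\begin{remark}
The example of \cite[\S3]{AFW} can be cut down to dimension $7$. Ours has dimension $3$, which is the least possible in Theorem~\ref{TH:main}. Indeed, a nonsingular complex curve has trivial Brauer group, by Tsen's theorem and (A3). Suppose that $A$ has period $2$ on a nonsingular affine complex surface with function field $K$. Period equals index in $\Br(K)$, by de Jong's theorem \cite{deJong}, so $A\otimes K$ has index $2$. Choose a reflexive $A$-stable lattice $M$ in a simple $A\otimes K$-module. Reflexive modules on a nonsingular surface are locally free, so $\End_A(M)$ is an Azumaya algebra of degree $2$ in the class $-[A]=[A]$. Like every Azumaya algebra of degree $2$, it has the involution $t\mapsto\mathrm{Trd}(t)-t$; see \cite[Thm.~4.1]{Saltman}.
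\end{remark}

\begin{remark}
The proof in \cite{AFW} also rules out \emph{topological} Azumaya algebras with involution in the excluded degrees. This goes beyond the statement of Theorem~\ref{TH:main}, and our example does not have that property. The algebra \eqref{EQ:example} is pulled back from $(\CC^\times)^2$, where $\Hoh^3(-,\ZZ)$ vanishes, so its topological Brauer class is zero.
\end{remark}

\end{document}
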